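\documentclass[reqno, 11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}_{\infty}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hD}{\mathsf{D}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
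\newcommand{\av}[1]{\bigl\langle #1 \bigr\rangle_{n}}

\begin{document}

\title[A short proof of the scaling limit of the inhomogeneous DGFF]{A short proof of the scaling limit of the discrete Gaussian free field with degenerate random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gaussian free field; random conductance model; homogenization}

\begin{abstract}
  Andres, Slowik and Sokol proved that the discrete Gaussian free field with ergodic, degenerate conductances on a percolation cluster scales, in almost every environment, to a continuum Gaussian free field. We give a short proof of their theorem, in which the variance of the field is bounded from below by a test function and from above by a test flow. No invariance principle, discrete Sobolev inequality or iteration scheme is involved. The proof also works under weaker hypotheses: first moments of the conductances and of their inverses, and an isoperimetric inequality on the macroscopic scale.
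\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The discrete Gaussian free field (DGFF) with random conductances describes the thermal fluctuations of a harmonic crystal whose springs have random strengths. On large scales one expects the disorder to average out, leaving a continuum Gaussian free field with a deterministic covariance. Andres, Slowik and Sokol \cite{ASS25} confirmed this for ergodic conductances that may be unbounded and may vanish. Their proof passes through the quenched invariance principle for the associated random walk and through pointwise bounds on its exit times. A Gaussian field, however, is determined by its variances, and each variance is the value of a quadratic optimisation problem. In this note we estimate that value directly. This gives a short proof of the main theorem of \cite{ASS25}, under weaker assumptions, from the ergodic theorem and textbook facts.

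\subsection{The model}
Let $d \geq 2$, let $E_{d}$ be the set of nearest neighbour edges of $\Z^{d}$, and let $\prob$ be a probability measure on $\Omega := [0, \infty)^{E_{d}}$ with expectation $\mean$. The lattice acts on $\Omega$ by $(\tau_{z}\omega)(\{x, y\}) := \omega(\{x+z, y+z\})$. An edge $e$ is \emph{open} if $\omega(e) > 0$, and $\cC = \cC(\omega)$ is the union of the infinite open clusters.

\begin{assumption}\label{ass:law}
  The measure $\prob$ is stationary and ergodic under $(\tau_{z})_{z \in \Z^{d}}$, the set $\cC$ is almost surely connected by open edges, and $\rho := \prob[0 \in \cC] > 0$.
\end{assumption}

We write $\prob_{0} := \prob[\,\cdot \mid 0 \in \cC]$, and $\mean_{0}$ for the corresponding expectation.

\begin{definition}[Inhomogeneous DGFF]
  Given $\omega$ and a bounded set $\Lambda \subset \R^{d}$, the field $\varphi^{\Lambda} = (\varphi^{\Lambda}_{x})_{x \in \Z^{d}}$ vanishes outside $\Lambda \cap \cC$, and its values in $\Lambda \cap \cC$ have a Lebesgue density proportional to
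  \begin{align*}
    \exp\Bigl( -\frac{1}{2} \sum_{\{x, y\} \in E_{d}} \omega(\{x, y\})\, (\varphi_{x} - \varphi_{y})^{2} \Bigr).
  \end{align*}
  Its law is denoted by $\mathbf{P}^{\omega}$.
\end{definition}

Thus $\varphi^{\Lambda}$ is a centred Gaussian field. Its covariance $g_{\Lambda}^{\omega}(x, y) \geq 0$ is the Green's function of the random walk on $\cC$ with jump rates $\omega$, killed on leaving $\Lambda$.

\subsection{Main result}
Let $Q_{r} := [-r, r]^{d}$. For $A \subset S \subset \Z^{d}$ let $\partial_{S}^{\omega} A$ be the set of open edges between $A$ and $S \setminus A$.

\begin{assumption}\label{ass:cluster}
  There is $C_{1} \in [1, \infty)$ such that, for $\prob_{0}$-a.e.\ $\omega$ and all large $n$, some set $S_{n}$ with $Q_{n} \cap \cC \subset S_{n} \subset Q_{C_{1} n} \cap \cC$ satisfies
  \begin{align}\label{eq:iso}
    |A| \;\leq\; C_{1} n\, |\partial_{S_{n}}^{\omega} A|
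    \qquad \text{for all } A \subset S_{n} \text{ with } |A| \leq \tfrac{1}{2} |S_{n}|.
  \end{align}
\end{assumption}

\begin{assumption}\label{ass:moment}
  For all $e \in E_{d}$, $\mean[\omega(e)] < \infty$ and $\mean[\omega(e)^{-1} \one_{\{\omega(e) > 0\}}] < \infty$.
\end{assumption}

The \emph{diffusivity matrix} is the symmetric matrix $\Sigma^{2}$ given by
\begin{align}\label{eq:Sigma}
  \xi \cdot \Sigma^{2} \xi
  \;=\;
  \inf_{\psi}\, \mean_{0}\Bigl[ \sum_{x \sim 0} \omega(\{0, x\}) \bigl( \xi \cdot x + \psi(\tau_{x}\omega) - \psi(\omega) \bigr)^{2} \Bigr],
  \qquad \xi \in \R^{d},
\end{align}
where $\psi$ ranges over the bounded measurable functions on $\Omega$. It is positive definite by Lemma~\ref{lem:nondeg} below. Under $\mathrm{P}_{x}^{\Sigma}$, let $W$ be a Brownian motion with covariance matrix $\Sigma^{2}$ started at $x$, and set $T_{O} := \inf\{t \geq 0 : W_{t} \notin O\}$ for $O \subset \R^{d}$.

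\begin{definition}
  A bounded open set $D \subset \R^{d}$ is \emph{strongly regular} if $\mathrm{P}_{z}^{\Sigma}[T_{\bar{D}} = 0] = 1$ for all $z \in \partial D$.
\end{definition}

Let $g_{D}^{\Sigma}$ be the Green's function of $W$ killed at time $T_{D}$. For bounded measurable $f\colon D \to \R$ set
\begin{align*}
  \Phi_{n}^{D}(f) &\;:=\; n^{d/2-1} \int_{D} f(x)\, \varphi^{nD}_{\lfloor nx \rfloor}\, \md x,
  \\
  \sigma_{\Sigma}^{2}(f) &\;:=\; \rho \int_{D \times D} f(x)\, f(y)\, g_{D}^{\Sigma}(x, y)\, \md x\, \md y.
\end{align*}
Only points with $\lfloor nx \rfloor \in \cC$ contribute to the first integral. The \emph{continuum Gaussian free field} $\Phi^{\Sigma, D}$ is the centred Gaussian process, linear in $f$, with variances $\sigma_{\Sigma}^{2}(f)$. Finally, $H_{0}^{s}(D)$ is the closure of $C_{c}^{\infty}(D)$ in $H^{s}(\R^{d})$, and $H^{-s}(D)$ is its dual. Other conventions for these spaces are covered in Remark~\ref{rem:norms}.

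\begin{theorem}[Scaling limit]\label{thm:main}
  Let $d \geq 2$, suppose that Assumptions~\ref{ass:law}, \ref{ass:cluster} and~\ref{ass:moment} hold, and let $D \subset \R^{d}$ be bounded, open and strongly regular. Then, for $\prob_{0}$-a.e.\ $\omega$ and every $s > d/2$, under $\mathbf{P}^{\omega}$,
  \begin{align*}
    \Phi_{n}^{D} \;\underset{n \to \infty}{\overset{\mathrm{law}}{\longrightarrow}}\; \Phi^{\Sigma, D}
    \qquad \text{in the strong topology of } H^{-s}(D).
  \end{align*}
  For every $f \in H_{0}^{s}(D)$ the variable $\Phi^{\Sigma, D}(f)$ has law $\mathcal{N}(0, \sigma_{\Sigma}^{2}(f))$.
\end{theorem}

\begin{remark}
  Theorem~\ref{thm:main} contains \cite[Theorem~1.11]{ASS25}, for the following reasons.

  (i) That theorem requires moments of order $p$ and $-q$, where $p, q \geq 1$ and $1/p + 1/q < 2(1-\theta)/(d-\theta)$ for some $\theta \in (0,1)$. This implies Assumption~\ref{ass:moment}.

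  (ii) Let $B^{\omega}(0, m)$ denote a ball in the graph distance of $\cC$. Among other things, \cite[Assumption~1.4]{ASS25} provides constants $C_{\mathrm{d}}, C_{\mathrm{W}} \geq 1$ and $C_{\mathrm{riso}} > 0$ such that, for large $n$ and $m$, we have $Q_{n} \cap \cC \subset B^{\omega}(0, C_{\mathrm{d}} n)$, and some set $S$ between $B^{\omega}(0, m)$ and $B^{\omega}(0, C_{\mathrm{W}} m)$ satisfies $|\partial_{S}^{\omega} A| \geq C_{\mathrm{riso}} |A|/m$ for all $A \subset S$ with $|A| \leq |S|/2$. The choice $m = \lceil C_{\mathrm{d}} n \rceil$ gives Assumption~\ref{ass:cluster} with $C_{1} = 2 C_{\mathrm{d}} (C_{\mathrm{W}} \vee C_{\mathrm{riso}}^{-1})$.

  (iii) In \cite{ASS25}, $\Sigma^{2}$ is the covariance matrix in the invariance principle of \cite{DNS18}. That matrix is given in \cite[Section~2.1 and Proposition~2.5]{DNS18} as the Gram matrix of the coordinate functions after projection orthogonal to the gradients of local functions. This is \eqref{eq:Sigma} with $\psi$ local. The restriction does not change the infimum, since every bounded $\psi$ is an a.s.\ limit of uniformly bounded local functions and $\mean[\omega(e)] < \infty$. We refer to \cite{DNS18} only to match the two statements; the proof of Theorem~\ref{thm:main} does not use it.
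\end{remark}

For constant conductances the scaling limit is classical, see \cite{Bi20}. Uniformly elliptic environments are treated in \cite{BS11, CR24}. For degenerate conductances on random clusters, the proof in \cite{ASS25} is the only one we know of. That paper also contains a local limit theorem for the Green's function, which is a separate, pointwise statement and is not considered here.

\subsection{Main ideas and methods}
The argument in \cite{ASS25} starts from the quenched invariance principle of \cite{DNS18}, which rests on a Sobolev inequality on the cluster and on Moser iteration. The invariance principle is extended first to averaged starting points and then to unbounded functionals, the latter by means of an exit time bound obtained by De~Giorgi iteration. Tightness comes from eigenvalue estimates. We need none of these steps.

The standard deviation of $\Phi_{n}^{D}(f)$ is the maximum of a linear functional over the functions of energy at most one. A lower bound follows by inserting a smooth function with a bounded correction. For the upper bound we write $f$, up to an error that averages out, as the divergence of a flow, and apply the Cauchy--Schwarz inequality. Two observations keep this short. First, we need not prove that the maximiser is bounded, because we may truncate it. The cost of doing so is controlled by an $\ell^{1}$-Poincar\'e inequality, which is just the integrated form of \eqref{eq:iso}. Second, since the covariances are non-negative, the tail of the $H^{-s}$-norm is dominated by the variance of the field tested against a single bounded function. Hence tightness needs no estimate of its own.

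The ingredients of the variance bounds have a long history. Testing with gradient fields and divergence-free fields is classical in homogenization, see \cite{JKO94}. Lemma~\ref{lem:average} is an $L^{1}$-form of the density argument behind the two-scale method of Zhikov and Piatnitski \cite{ZP06}, which was applied to percolation clusters in \cite{MP07, Fa08}; see also \cite{Fa23}. The results of \cite{Fa08, Fa23} concern massive equations in the whole space. The Dirichlet problem in a cube is treated in \cite{FHS19} by two-scale convergence and Moser iteration, and an extension to clusters is indicated there. Truncation under first moment conditions appears in \cite{CS79}. Neukamm, Sch\"affner and Schl\"omerkemper \cite{NSS17} use it to prove a $\Gamma$-convergence theorem which essentially gives our Theorem~\ref{thm:var} when $\cC = \Z^{d}$ and $D$ is Lipschitz. From \cite{ASS25} we take the idea of using strong regularity through the identity $T_{D} = T_{\bar{D}}$. No result of these papers is assumed below.

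\medskip
Section~\ref{sec:poincare} contains the Poincar\'e inequality and its consequences. In Section~\ref{sec:var} we prove the convergence of the variances, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:limit}. The letter $c$ stands for positive constants that are independent of $n$ and may vary from line to line.

\section{A Poincar\'e inequality and applications}\label{sec:poincare}
From now on Assumptions~\ref{ass:law}, \ref{ass:cluster} and~\ref{ass:moment} are in force. We fix a bounded open set $D$ and $r \in \N$ with $D \subset Q_{r}$.

\subsection{Notation and preliminaries}
Let $e_{1}, \ldots, e_{d}$ be the unit vectors, and define the integrable random variables
\begin{align*}
  a_{k} \;:=\; \omega(\{0, e_{k}\})\, \one_{\{0 \in \cC\}},
  \qquad
  \nu \;:=\; \sum_{x \sim 0} \omega(\{0, x\})^{-1}\, \one_{\{\omega(\{0, x\}) > 0\}}.
\end{align*}
A random variable $h$ is also regarded as the function $h(x) := h(\tau_{x}\omega)$ on $\Z^{d}$. Thus $a_{k}(x) > 0$ exactly when $\{x, x+e_{k}\}$ is an open edge of $\cC$. For functions $g$ on $\R^{d}$ and $u$ on $\Z^{d}$ we write
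\begin{align*}
  g^{n}(x) := g(x/n),
  \qquad
  \av{u} := n^{-d} \sum_{x \in \Z^{d}} u(x),
  \qquad
  \nabla_{k}^{n} u(x) := n \bigl( u(x+e_{k}) - u(x) \bigr).
\end{align*}
We use the ergodic theorem in the following form. If $h \in L^{1}(\prob)$ then, almost surely,
\begin{align}\label{eq:ergodic}
  \lim_{n \to \infty} \av{g^{n} h} \;=\; \mean[h] \int_{\R^{d}} g\, \md x
\end{align}
for all Riemann integrable $g$ with compact support. For indicators of boxes this is the multiparameter pointwise ergodic theorem, see e.g.\ \cite{KP87}. The general case follows by taking $h \geq 0$ and enclosing $g$ between step functions on rational boxes.

Let $\cV_{n}$ be the space of functions on $\Z^{d}$ that vanish outside $nD \cap \cC$. For $u \in \cV_{n}$ set
\begin{align*}
  \|u\|_{n} := \av{|u|},
  \quad
  \|\nabla u\|_{n} := \sum_{k} \av{\one_{\{a_{k} > 0\}} |\nabla_{k}^{n} u|},
  \quad
  \cE_{n}(u) := \sum_{k} \av{a_{k} (\nabla_{k}^{n} u)^{2}},
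\end{align*}
and let $\cB_{n} := \{u \in \cV_{n} : \cE_{n}(u) \leq 1\}$. We write $[u]_{M} := (u \wedge M) \vee (-M)$ for $M > 0$. If $u \in \cB_{n}$, then $[u]_{M}$ and $u - [u]_{M}$ belong to $\cB_{n}$, being images of $u$ under $1$-Lipschitz maps that fix $0$.

Next we rewrite \eqref{eq:Sigma}. Let $\cH$ be the Hilbert space of random vectors $V = (V_{1}, \ldots, V_{d})$ with scalar product $(V, V') := \sum_{k} \mean[a_{k} V_{k} V'_{k}]$. It contains the constant vectors, and the gradients $\hD\psi := (\psi \circ \tau_{e_{k}} - \psi)_{k}$ of bounded random variables $\psi$. By stationarity, $x = e_{k}$ and $x = -e_{k}$ contribute equally to \eqref{eq:Sigma}. Therefore
\begin{align*}
  \xi \cdot \bar{a}\, \xi \;=\; \inf_{\psi} \|\xi + \hD\psi\|_{\cH}^{2},
  \qquad \text{where} \quad \bar{a} \;:=\; \frac{\rho}{2}\, \Sigma^{2}.
\end{align*}
Let $U^{i}$ be the projection of $e_{i}$ onto the orthogonal complement of the gradients, and let $J_{k}^{i} := a_{k} U_{k}^{i}$ be the associated flow. By the Cauchy--Schwarz inequality $J_{k}^{i} \in L^{1}(\prob)$, and
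\begin{align}\label{eq:abar}
  \bar{a}_{ik} \;=\; (U^{i}, U^{k}) \;=\; (U^{i}, e_{k}) \;=\; \mean[J_{k}^{i}] \;=\; \rho\, \mean_{0}[J_{k}^{i}].
\end{align}
Since $(U^{i}, \hD\psi) = 0$ for all bounded $\psi$, we have $\sum_{k} (J_{k}^{i} \circ \tau_{-e_{k}} - J_{k}^{i}) = 0$ a.s. Summation by parts then shows that, almost surely,
\begin{align}\label{eq:divfree}
  \sum_{k} \av{J_{k}^{i}\, \nabla_{k}^{n} w} \;=\; 0
  \qquad \text{for all finitely supported } w\colon \Z^{d} \to \R.
\end{align}

\subsection{Poincar\'e inequality}
Let $u\colon S_{n} \to \R$, and let $m$ be a median of $u$, so that each of the sets $\{u > m\}$ and $\{u < m\}$ contains at most half of $S_{n}$. Apply \eqref{eq:iso} to $\{u > t\}$ for $t > m$ and to $\{u < t\}$ for $t < m$, and integrate in $t$. This familiar co-area argument gives
\begin{align}\label{eq:coarea}
  \sum_{x \in S_{n}} |u(x) - m|
  \;\leq\;
  C_{1} n \sum_{\{x, y\} \subset S_{n} \text{ open}} |u(x) - u(y)|.
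\end{align}

\begin{prop}\label{prop:poincare}
  For $\prob_{0}$-a.e.\ $\omega$ and all large $n$,
  \begin{align}\label{eq:L1}
    \|u\|_{n} + \|\nabla u\|_{n} \;\leq\; c \qquad \text{for all } u \in \cB_{n}.
  \end{align}
  Moreover,
  \begin{align}\label{eq:trunc}
    \delta(M) \;:=\; \limsup_{n \to \infty}\, \sup_{u \in \cB_{n}} \bigl\| u - [u]_{M} \bigr\|_{n}
    \;\underset{M \to \infty}{\longrightarrow}\; 0.
  \end{align}
\end{prop}

\begin{proof}
  By \eqref{eq:ergodic}, $|Q_{rn} \cap \cC| / |Q_{2rn} \cap \cC| \to 2^{-d} < 1/2$. So, for large $n$, zero is a median on $S_{2rn}$ of every $u \in \cB_{n}$. An edge along which $u$ is not constant has an endpoint in $\{u \neq 0\}$. Hence \eqref{eq:coarea} and the Cauchy--Schwarz inequality yield
  \begin{align}\label{eq:support}
    (2 r C_{1})^{-2}\, \|u\|_{n}^{2}
    \;\leq\;
    \|\nabla u\|_{n}^{2}
    \;\leq\;
    \av{\nu\, \one_{\{u \neq 0\}}},
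    \qquad u \in \cB_{n}.
  \end{align}
  The right-hand side is at most $\av{\nu\, \one_{Q_{rn}}}$, which converges by \eqref{eq:ergodic}. This proves \eqref{eq:L1}. In particular, $\av{\one_{\{|u| > M\}}} \leq c/M$. Applying \eqref{eq:support} to $u - [u]_{M}$, we get for every $L \in \N$
  \begin{align*}
    \bigl\| u - [u]_{M} \bigr\|_{n}^{2}
    \;\leq\;
    c\, \av{\nu\, \one_{\{|u| > M\}}}
    \;\leq\;
    \frac{cL}{M} + c\, \av{\nu\, \one_{\{\nu > L\}} \one_{Q_{rn}}}.
  \end{align*}
  Thus $\delta(M)^{2} \leq cL/M + c\, \mean[\nu \one_{\{\nu > L\}}]$. Let $M \to \infty$ and then $L \to \infty$.
\end{proof}

The next fact is known, and we include it to be self-contained. The counting argument is the one in \cite[Proposition~2.5]{DNS18}.

\begin{lemma}\label{lem:nondeg}
  The matrix $\Sigma^{2}$ is positive definite.
\end{lemma}

\begin{proof}
  Let $\xi$ be a unit vector, let $\psi$ be bounded, and apply \eqref{eq:coarea} to $u(x) = \xi \cdot x + \psi(x)$. Given $\varepsilon > 0$, for large $n$ the points of $S_{n}$ with $|u(x) - m| \leq \varepsilon n$ lie in the slab $\{x \in Q_{C_{1} n} : |\xi \cdot x - m| \leq 2 \varepsilon n\}$, so there are at most $c \varepsilon n^{d}$ of them. Also $|S_{n}| \geq \rho n^{d}$ for large $n$, by \eqref{eq:ergodic}. For a suitable $\varepsilon = \varepsilon(d, \rho, C_{1})$, the left-hand side of \eqref{eq:coarea} is therefore at least $\varepsilon \rho n^{d+1}/2$. Dividing by $n^{d+1}$ and using \eqref{eq:ergodic} on the right-hand side, we obtain
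  \begin{align*}
    \frac{\varepsilon \rho}{2}
    \;\leq\;
    c \sum_{k} \mean\bigl[ \one_{\{a_{k} > 0\}}\, |\xi_{k} + (\hD\psi)_{k}| \bigr]
    \;\leq\;
    c\, \mean[\nu]^{1/2}\, \|\xi + \hD\psi\|_{\cH}.
  \end{align*}
  The constants do not depend on $\psi$, so $\xi \cdot \bar{a}\, \xi > 0$.
\end{proof}

\section{A limit theorem for the variances}\label{sec:var}
From here on $D$ is strongly regular. Let $\sigma_{n}^{2}(f)$ be the variance of $\Phi_{n}^{D}(f)$ under $\mathbf{P}^{\omega}$.

\begin{theorem}\label{thm:var}
  For $\prob_{0}$-a.e.\ $\omega$, we have $\sigma_{n}(f) \to \sigma_{\Sigma}(f)$ for all bounded measurable $f\colon D \to \R$.
\end{theorem}

\subsection{Variational formulae and two lemmas}
The field $n^{d/2-1} \varphi^{nD}$ has a density proportional to $\exp(-\cE_{n}/2)$ on $\cV_{n}$. It is thus a standard Gaussian vector for the Euclidean norm $\cE_{n}^{1/2}$. The standard deviation of a linear functional of such a vector is the norm of the functional, that is,
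\begin{align}\label{eq:var:discrete}
  \sigma_{n}(f) \;=\; \max_{u \in \cB_{n}} \ell_{n}(f, u),
  \qquad
  \ell_{n}(f, u) \;:=\; \int_{D} f(x)\, u(\lfloor nx \rfloor)\, \md x.
\end{align}
Clearly $|\ell_{n}(f, u)| \leq \|f\|_{\infty} \|u\|_{n}$. If $f \in C_{c}^{\infty}(D)$, then $f$ is Lipschitz on $\R^{d}$, and by \eqref{eq:L1}
\begin{align}\label{eq:riemann}
  \ell_{n}(f, u) \;=\; \av{f^{n} u} + O(1/n)
  \qquad \text{uniformly in } u \in \cB_{n}.
\end{align}

In the continuum we need the following classical facts, see \cite[Section~4.4]{FOT11} and \cite[Section~6.3]{Ev10}. If $O$ is bounded and open, then $\sup_{x} \mathrm{E}_{x}^{\Sigma}[T_{O}] < \infty$. For $f \in C_{c}^{\infty}(O)$ the function
\begin{align*}
  v_{O}(x) \;:=\; \mathrm{E}_{x}^{\Sigma}\Bigl[ \int_{0}^{T_{O}} f(W_{t})\, \md t \Bigr]
\end{align*}
is the weak solution in $H_{0}^{1}(O)$ of $-\frac{1}{2} \nabla \cdot \Sigma^{2} \nabla v = f$, that is, of $-\nabla \cdot \bar{a} \nabla v = \rho f$, and it is smooth in $O$. In particular, $\int \nabla v_{O} \cdot \bar{a} \nabla v_{O} = \rho \int f v_{O}$, and for $O = D$ this number is $\sigma_{\Sigma}^{2}(f)$. As $C_{c}^{\infty}(D)$ is dense in $H_{0}^{1}(D)$, it follows that, for $f \in C_{c}^{\infty}(D)$,
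\begin{align}\label{eq:var:cont}
  \sigma_{\Sigma}(f)
  \;=\;
  \sup\Bigl\{ \rho \int f v \;:\; v \in C_{c}^{\infty}(D),\ \int \nabla v \cdot \bar{a} \nabla v < 1 \Bigr\}.
\end{align}

The first lemma provides the macroscopic part of the test flow. It is the only place where the regularity of $D$ matters.

\begin{lemma}\label{lem:flow}
  For $f \in C_{c}^{\infty}(D)$ and $\varepsilon > 0$ there is $\eta \in C_{c}^{\infty}(\R^{d}, \R^{d})$ such that
  \begin{align*}
    -\nabla \cdot (\bar{a} \eta) \;=\; \rho f \quad \text{on } D
    \qquad \text{and} \qquad
    \int \eta \cdot \bar{a} \eta \;\leq\; \sigma_{\Sigma}^{2}(f) + \varepsilon.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $D_{m}$ be the open $1/m$-neighbourhood of $D$. These sets decrease to $\bar{D}$, so $T_{D_{m}} \downarrow T_{\bar{D}}$. For $x \in D$, the strong Markov property at $T_{D}$ and strong regularity give $T_{\bar{D}} = T_{D}$, $\mathrm{P}_{x}^{\Sigma}$-a.s. By dominated convergence $v_{D_{m}} \to v_{D}$ boundedly on $D$, and hence
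  \begin{align*}
    \int \nabla v_{D_{m}} \cdot \bar{a} \nabla v_{D_{m}}
    \;=\; \rho \int f v_{D_{m}}
    \;\longrightarrow\; \sigma_{\Sigma}^{2}(f).
  \end{align*}
  Take $m$ large and $\eta := \chi \nabla v_{D_{m}}$, where $\chi \in C_{c}^{\infty}(D_{m})$, $0 \leq \chi \leq 1$ and $\chi = 1$ on $D$.
\end{proof}

The second lemma says that bounded functions of bounded energy do not feel the fluctuations of a stationary field.

\begin{lemma}\label{lem:average}
  Let $h \in L^{1}(\prob)$ with $\mean_{0}[h] = 0$. Then the following holds for $\prob_{0}$-a.e.\ $\omega$. For all $g \in C_{c}^{\infty}(\R^{d})$, all $M > 0$ and all sequences $w_{n} \in \cB_{n}$ with $|w_{n}| \leq M$,
  \begin{align*}
    \lim_{n \to \infty} \av{h\, g^{n} w_{n}} \;=\; 0.
  \end{align*}
\end{lemma}

\begin{proof}
  Since $w_{n}$ is supported in $\cC$, we may assume that $h = 0$ on $\{0 \notin \cC\}$. Let $\mathcal{D}$ be the linear span of the random variables $b \circ \tau_{-e_{k}} - b$, where $1 \leq k \leq d$ and $b$ is bounded and vanishes on $\{a_{k} = 0\}$.

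  We claim that $h$ lies in the $L^{1}(\prob)$-closure of $\mathcal{D}$. Suppose that $\psi \in L^{\infty}(\prob)$ annihilates $\mathcal{D}$. Then $\mean[b\, (\psi \circ \tau_{e_{k}} - \psi)] = 0$ for all $k$ and $b$ as above, so $\psi \circ \tau_{e_{k}} = \psi$ a.s.\ on $\{a_{k} > 0\}$. By stationarity and the connectedness of $\cC$, the function $x \mapsto \psi(\tau_{x}\omega)$ is a.s.\ constant on $\cC$. Its value there is a shift-invariant random variable, and so is deterministic by ergodicity. Thus $\psi$ is a.s.\ constant on $\{0 \in \cC\}$, and $\mean[\psi h] = 0$. The claim follows from the Hahn--Banach theorem.

  For a generator of $\mathcal{D}$, summation by parts, the product rule and \eqref{eq:L1} give
  \begin{align*}
    \bigl| \av{(b \circ \tau_{-e_{k}} - b)\, g^{n} w_{n}} \bigr|
    \;=\;
    \frac{1}{n} \bigl| \av{b\, \nabla_{k}^{n}(g^{n} w_{n})} \bigr|
    \;\leq\;
    \frac{c}{n} \bigl( \|\nabla w_{n}\|_{n} + \|w_{n}\|_{n} \bigr)
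    \;\longrightarrow\; 0,
  \end{align*}
  where $c$ depends on $b$ and $g$. Now fix $h_{j} \in \mathcal{D}$ with $\mean|h - h_{j}| \to 0$. By the last display and \eqref{eq:ergodic},
  \begin{align*}
    \limsup_{n \to \infty} \bigl| \av{h\, g^{n} w_{n}} \bigr|
    \;\leq\;
    M \lim_{n \to \infty} \av{|h - h_{j}|\, |g^{n}|}
    \;=\;
    M\, \mean|h - h_{j}| \int |g|,
  \end{align*}
  and it remains to let $j \to \infty$.
\end{proof}

\subsection{Proof of the limit theorem}
\begin{proof}[Proof of Theorem~\ref{thm:var}]
  Fix bounded random variables $\psi^{i}_{m}$ such that $e_{i} + \hD\psi^{i}_{m} \to U^{i}$ in $\cH$ as $m \to \infty$. Below, \eqref{eq:ergodic} and Lemma~\ref{lem:average} are applied only to members of a countable family of random variables that does not depend on $f$. Hence a single null set serves for all $f$. In the first two steps we assume that $f \in C_{c}^{\infty}(D)$.

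  \smallskip
  \textsc{Step 1.} We begin with the lower bound. Let $v$ be as in \eqref{eq:var:cont}. By \eqref{eq:abar} we can choose $m$ so large that $\psi^{i} := \psi^{i}_{m}$ and $V^{i} := e_{i} + \hD\psi^{i}$ satisfy $\sum_{i, j} (V^{i}, V^{j}) \int \partial_{i} v\, \partial_{j} v < 1$. Define $u_{n} \in \cV_{n}$ by
  \begin{align*}
    u_{n} \;:=\; \one_{\cC} \Bigl( v^{n} + \frac{1}{n} \sum_{i} (\partial_{i} v)^{n}\, \psi^{i} \Bigr).
  \end{align*}
  If $a_{k}(x) > 0$, then $x$ and $x + e_{k}$ both lie in $\cC$. As the $\psi^{i}$ are bounded, Taylor's formula gives, uniformly in such $x$,
  \begin{align*}
    \nabla_{k}^{n} u_{n}(x) \;=\; \sum_{i} \partial_{i} v(x/n)\, V_{k}^{i}(x) + O(1/n)\, \one_{Q_{2rn}}(x).
  \end{align*}
  Therefore, by \eqref{eq:ergodic},
  \begin{align*}
    \cE_{n}(u_{n}) \;\longrightarrow\; \sum_{i, j} (V^{i}, V^{j}) \int \partial_{i} v\, \partial_{j} v \;<\; 1
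    \qquad \text{and} \qquad
    \av{f^{n} u_{n}} \;\longrightarrow\; \rho \int f v.
  \end{align*}
  So $u_{n} \in \cB_{n}$ for large $n$, and \eqref{eq:var:discrete}--\eqref{eq:var:cont} yield $\liminf_{n} \sigma_{n}(f) \geq \sigma_{\Sigma}(f)$.

  \smallskip
  \textsc{Step 2.} For the upper bound, fix $M, \varepsilon > 0$ and take $\eta$ from Lemma~\ref{lem:flow}. Let now $u_{n}$ be a maximiser in \eqref{eq:var:discrete}, and set $w_{n} := [u_{n}]_{M} \in \cB_{n}$. By \eqref{eq:trunc} and \eqref{eq:riemann},
  \begin{align}\label{eq:upper}
    \limsup_{n \to \infty} \sigma_{n}(f)
    \;\leq\;
    \limsup_{n \to \infty} \av{f^{n} w_{n}} + \|f\|_{\infty}\, \delta(M).
  \end{align}
  Since $w_{n}$ is supported in $nD$, the equation for $\eta$ gives the first line of
  \begin{align*}
    \av{f^{n} w_{n}}
    &\;=\; -\sum_{i, k} \frac{\bar{a}_{ik}}{\rho}\, \av{(\partial_{k} \eta_{i})^{n}\, w_{n}}
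    \\
    &\;=\; -\sum_{i, k} \av{J_{k}^{i}\, (\partial_{k} \eta_{i})^{n}\, w_{n}} + o(1)
    \\
    &\;=\; -\sum_{i, k} \av{J_{k}^{i}\, (\nabla_{k}^{n} \eta_{i}^{n})\, w_{n}} + o(1)
    \\
    &\;=\; \sum_{i, k} \av{J_{k}^{i}\, \eta_{i}^{n}(\cdot + e_{k})\, \nabla_{k}^{n} w_{n}} + o(1).
  \end{align*}
  The second line is Lemma~\ref{lem:average} for $h = J_{k}^{i} - \bar{a}_{ik}/\rho$, which has $\mean_{0}[h] = 0$ by \eqref{eq:abar}. In the third line the additional error is $O(M/n) \sum_{i,k} \av{|J_{k}^{i}| \one_{Q_{rn}}}$, which tends to zero by \eqref{eq:ergodic}. The fourth line is \eqref{eq:divfree} for $w = \eta_{i}^{n} w_{n}$, combined with the product rule.

  Recall that $J_{k}^{i} = a_{k} U_{k}^{i}$ and $\cE_{n}(w_{n}) \leq 1$. By the Cauchy--Schwarz inequality, the square of the last sum is at most
  \begin{align*}
    \sum_{i, j, k} \av{a_{k} U_{k}^{i} U_{k}^{j}\, (\eta_{i} \eta_{j})^{n}(\cdot + e_{k})}
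    \;\longrightarrow\;
    \sum_{i, j} (U^{i}, U^{j}) \int \eta_{i} \eta_{j}
    \;=\;
    \int \eta \cdot \bar{a} \eta.
  \end{align*}
  Here we used \eqref{eq:ergodic}, noting that the shift by $e_{k}$ changes $(\eta_{i} \eta_{j})^{n}$ by $O(1/n)$. The right-hand side of \eqref{eq:upper} is thus at most $(\sigma_{\Sigma}^{2}(f) + \varepsilon)^{1/2} + \|f\|_{\infty} \delta(M)$. Letting $\varepsilon \downarrow 0$ and $M \to \infty$ gives $\limsup_{n} \sigma_{n}(f) \leq \sigma_{\Sigma}(f)$.

  \smallskip
  \textsc{Step 3.} Finally, let $f$ be bounded and measurable. Choose $f_{j} \in C_{c}^{\infty}(D)$ with $\|f_{j}\|_{\infty} \leq \|f\|_{\infty}$ and $f_{j} \to f$ a.e.\ in $D$. Since $g_{D}^{\Sigma}$ is integrable on $D \times D$, we have $\sigma_{\Sigma}(f - f_{j}) \to 0$. Splitting $u = [u]_{M} + (u - [u]_{M})$ in \eqref{eq:var:discrete}, we also find
  \begin{align*}
    \limsup_{n \to \infty} \sigma_{n}(f - f_{j})
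    \;\leq\;
    M\, \|f - f_{j}\|_{L^{1}(D)} + 2 \|f\|_{\infty}\, \delta(M),
  \end{align*}
  which vanishes as $j \to \infty$ and then $M \to \infty$. As $\sigma_{n}$ and $\sigma_{\Sigma}$ are seminorms, the convergence for each $f_{j}$ implies the convergence for $f$.
\end{proof}

\section{Scaling limit of the field}\label{sec:limit}
It remains to pass from the variances to convergence in $H^{-s}(D)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $\omega$ as in Theorem~\ref{thm:var} and $s > d/2$. Let $(f_{k})_{k \in \N}$ be an orthonormal basis of $H_{0}^{s}(D)$, and identify $H^{-s}(D)$ isometrically with $\ell^{2}$ through $\Psi \mapsto (\Psi(f_{k}))_{k}$. Fourier inversion and the Cauchy--Schwarz inequality give
  \begin{align}\label{eq:embedding}
    \sup_{x \in D} |f(x)| \;\leq\; c\, \|f\|_{H_{0}^{s}(D)}.
  \end{align}
  So evaluation at $x \in D$ is a functional of norm at most $c$, which means that $\sum_{k} f_{k}(x)^{2} \leq c^{2}$. The functions $R_{N} := (\sum_{k > N} f_{k}^{2})^{1/2}$ are therefore bounded by $c$, and they decrease pointwise to zero. Moreover, $\sum_{k > N} |f_{k}(x) f_{k}(y)| \leq R_{N}(x) R_{N}(y)$. Integrating this inequality against the non-negative covariance kernels $n^{d-2} g_{nD}^{\omega}(\lfloor nx \rfloor, \lfloor ny \rfloor)$ and $\rho\, g_{D}^{\Sigma}(x, y)$, we get
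  \begin{align}\label{eq:tail}
    \sum_{k > N} \sigma_{n}^{2}(f_{k}) \;\leq\; \sigma_{n}^{2}(R_{N})
    \qquad \text{and} \qquad
    \sum_{k > N} \sigma_{\Sigma}^{2}(f_{k}) \;\leq\; \sigma_{\Sigma}^{2}(R_{N}).
  \end{align}

  By the second bound with $N = 0$, the sequence $(\Phi^{\Sigma, D}(f_{k}))_{k}$ lies in $\ell^{2}$ almost surely, and so defines a random element of $H^{-s}(D)$. For each $f \in H_{0}^{s}(D)$ its value at $f$ is a.s.\ equal to $\Phi^{\Sigma, D}(f)$, because $\sigma_{\Sigma}$ is continuous on $H_{0}^{s}(D)$ by \eqref{eq:embedding}.

  By Theorem~\ref{thm:var} and the Cram\'er--Wold device, $(\Phi_{n}^{D}(f_{k}))_{k \leq N}$ converges in law to $(\Phi^{\Sigma, D}(f_{k}))_{k \leq N}$ for each $N$. For the remaining coordinates, \eqref{eq:tail}, Theorem~\ref{thm:var} applied to $R_{N}$, and dominated convergence give
  \begin{align*}
    \limsup_{n \to \infty}\, \mathbf{E}^{\omega}\Bigl[ \sum_{k > N} \Phi_{n}^{D}(f_{k})^{2} \Bigr]
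    \;\leq\;
    \sigma_{\Sigma}^{2}(R_{N})
    \;\underset{N \to \infty}{\longrightarrow}\; 0.
  \end{align*}
  These two facts imply convergence in law in $\ell^{2}$, see \cite[Theorem~3.2]{Bi99}.
\end{proof}

\begin{remark}\label{rem:norms}
  The only property of the separable Hilbert space $H_{0}^{s}(D)$ that we used is \eqref{eq:embedding}. Two variants of the norm occur in \cite{ASS25}. Both satisfy \eqref{eq:embedding} for $s > d/2$, so Theorem~\ref{thm:main} holds for them too.

  (i) The tightness proof in \cite{ASS25} uses the squared norm $\sum_{k} (1 + \lambda_{k})^{s} (f, \phi_{k})_{L^{2}(D)}^{2}$, where $(\lambda_{k}, \phi_{k})$ are the Dirichlet eigenpairs of $-\Delta$ in $D$. Here \eqref{eq:embedding} holds because the Dirichlet heat kernel is dominated by the free one:
  \begin{align*}
    \sum_{k} \frac{\phi_{k}(x)^{2}}{(1 + \lambda_{k})^{s}}
    \;\leq\;
    \frac{1}{\Gamma(s)} \int_{0}^{\infty} t^{s-1} \mathrm{e}^{-t} (4 \pi t)^{-d/2}\, \md t
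    \;<\; \infty.
  \end{align*}

  (ii) The introduction of \cite{ASS25} gives $f \in C_{c}^{\infty}(D)$ the norm $\|F\|_{L^{2}}$, where $F := \one_{D} (1 - \Delta)^{s/2} f$ and the power is a Fourier multiplier on $\R^{d}$. Write $s/2 = m + \alpha$ with $m \in \N_{0}$ and $\alpha \in (0, 1]$, and let $g := (1 - \Delta)^{m} f \in C_{c}^{\infty}(D)$. Let $Y$ be the L\'evy process with generator $1 - (1 - \Delta)^{\alpha}$, and $T$ its exit time from $D$. Dynkin's formula gives $g(x) = \mathrm{E}_{x}[\int_{0}^{T} \mathrm{e}^{-t} F(Y_{t})\, \md t]$, whence $|g| \leq (1 - \Delta)^{-\alpha} |F|$. Since $(1 - \Delta)^{-m}$ preserves positivity, $|f| \leq (1 - \Delta)^{-s/2} |F| \leq c\, \|F\|_{L^{2}}$.
\end{remark}

\end{document}
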